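\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Faithfulness of the Krammer representation is unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Krammer representation of the braid group $B_n$ has two parameters $q$ and $t$, and is faithful when they are generic. We show that, for each fixed $n\ge14$, it is unfaithful on a dense set of complex parameters. For $0<q<1$ it is unfaithful for a dense set of real $t$ outside $[0,1]$, and its image is indiscrete for an open dense set of complex $t$. There is a similar density result for $p$--adically small $t$. We conjecture that small positive $t$ behave in the opposite way.
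\end{abstract}

\section{Introduction}

Let $B_n$ be the braid group, with its usual generators $\sigma_1,\dots,\sigma_{n-1}$. It acts on the twisted homology of the space of pairs of points in a punctured disk \cite{Law,Big04}. The twisting depends on two nonzero scalars $q$ and $t$, and the result is the Krammer representation $\rho_{q,t}$, of dimension $\binom n2$. Bigelow \cite{Big01} and Krammer \cite{Kra} proved that it is faithful when $q$ and $t$ are independent variables. Krammer's argument also applies when $t$ is a variable and $q$ is a real number with $0<q<1$.

That argument is a game of ping-pong in which $t$ is infinitesimal. One would like to play it with a small number instead. If this worked on an open set of parameters, then some of those parameters would be algebraic, and $B_n$ would be linear over a number field. Our main result rules out most of the places where such an open set might lie.

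\begin{thm}\label{thm:main}
Let $n\ge14$.
\begin{itemize}
\item[\rm(a)] If $q\in\C^*$ and $|q|\ne1$, then the values of $t$ for which $\rho_{q,t}$ is unfaithful are dense in $\C^*$.
\item[\rm(b)] If $0<q<1$, then the real such values are dense in $\R\setminus[0,1]$.
\item[\rm(c)] If $q\in\Z_p^\times$ is not a root of unity, then the values $t\in\Q_p^*$ for which $\rho_{q,t}$ is unfaithful are dense in a neighborhood of $0$.
\end{itemize}
In each case the dense set can be chosen so that the kernel contains a free group of rank two.
\end{thm}

The number of strands does not depend on the parameters. Corollary \ref{cor:discrete} deduces that the image is typically not discrete.

In outline, the proof goes as follows. We place elements of the kernel of the Burau representation at the two ends of the disk, and apply a braid $f$ to the strands in the middle. Section \ref{sec:kernel} shows that the two elements then interact through a single matrix coefficient $Z(f)$, and that $\rho_{q,t}$ is unfaithful wherever this nonzero polynomial vanishes. In Section \ref{sec:twists} we let $f$ run over a coset of a group generated by two commuting twists, so that $Z(f)$ becomes a sum of six exponentials. In Section \ref{sec:zeros} we balance two of them against each other. Section \ref{sec:conclusion} contains examples and questions.

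Producing a relation from a vanishing pairing is the method that Moody \cite{Moo}, Long and Paton \cite{LP} and Bigelow \cite{Big99} applied to the Burau representation. Zeros of exponential sums are known to accumulate where two terms tie for dominance \cite{BKW}. The general expectation that stable faithfulness over $\C$ forces hyperbolic behavior goes back to Sullivan \cite{Sul}. For specializations of the Krammer representation, Budney \cite{Bud} found a range in which it is unitary, and Scherich \cite{Sch} used Salem numbers to construct discrete real specializations of braid group representations.

I should be clear about what is not achieved. The problem behind this paper is whether $B_n$ is linear over $\Z$ for every $n$, and I have not solved it. The results here are obstructions. They leave open the square $0<q,t<1$, which is the subject of Conjecture \ref{conj}.

Our notation is as follows.
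\begin{itemize}
\item $K$ is a field of characteristic zero, and $q\in K^*$ is not a root of unity.
\item The parameter $t$ is \emph{generic} if it is a variable. We then work over $K(t)$.
\item $B_{[a,b]}$ is the subgroup of $B_n$ generated by $\sigma_a,\dots,\sigma_{b-1}$, and $T_{[a,b]}$ is its full twist.
\end{itemize}

\section{The Krammer representation}\label{sec:krammer}

We use the matrices of \cite[Section 3]{Kra}. The space $V$ has basis $x_{ij}$ for $1\le i<j\le n$, and
\begin{align*}
\sigma_kx_{k,k+1}&=tq^2x_{k,k+1},\\
\sigma_kx_{ik}&=(1-q)x_{ik}+qx_{i,k+1}&&(i<k),\\
\sigma_kx_{i,k+1}&=x_{ik}+tq^{k-i+1}(q-1)x_{k,k+1}&&(i<k),\\
\sigma_kx_{kj}&=qx_{k+1,j}+tq(q-1)x_{k,k+1}&&(k+1<j),\\
\sigma_kx_{k+1,j}&=x_{kj}+(1-q)x_{k+1,j}&&(k+1<j),\\
\sigma_kx_{ij}&=x_{ij}+tq^{k-i}(q-1)^2x_{k,k+1}&&(i<k<k+1<j),\\
\sigma_kx_{ij}&=x_{ij}&&(j<k\text{ or }k+1<i).
\end{align*}

\begin{defn}
Let $V_{[a,b]}$ be the span of the $x_{ij}$ with $a\le i<j\le b$.
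\end{defn}

The subspace $V_{[a,b]}$ is the Krammer representation of $B_{[a,b]}$. If $k=b-a+1$, then $T_{[a,b]}$ acts on it by the scalar $t^2q^{2k}$. This follows from the formula for the half twist in \cite[Section 3]{Kra}.

By the \emph{Burau representation} we mean the unreduced one. It has basis $e_1,\dots,e_k$, and $\sigma_i$ sends $e_i$ to $(1-q)e_i+qe_{i+1}$, sends $e_{i+1}$ to $e_i$, and fixes the other basis vectors. It is the direct sum of a trivial line and the reduced Burau representation, on which the full twist acts by $q^k$.

\begin{lem}\label{lem:quotient}
As a representation of $B_{[a,b]}$, the quotient $V/V_{[a,b]}$ is a direct sum of Burau representations and trivial representations.
\end{lem}

\begin{proof}
All terms involving $t$ vanish in the quotient. For fixed $i<a$, the vectors $x_{ij}$ with $a\le j\le b$ span a Burau representation. For fixed $j>b$, so do the vectors $q^ix_{ij}$ with $a\le i\le b$, once the order of the strands is reversed. This reversal is an inner automorphism of $B_{[a,b]}$. The remaining basis vectors are fixed.
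\end{proof}

In particular, the operator
$$E_k=(\sigma_k-1)(\sigma_k+q)$$
maps $V$ into the line spanned by $x_{k,k+1}$. For generic $t$, this line is the whole $tq^2$--eigenspace of $\sigma_k$. The second and third formulas give
\begin{equation}\label{eq:E}
E_kx_{k-1,k}=tq^3(q-1)x_{k,k+1}.
\end{equation}

The next lemma is due to Zinno \cite{Zin} when $q$ is also generic. We need it for fixed $q$.

\begin{lem}\label{lem:irred}
For generic $t$, the representation $V_{[a,b]}$ of $B_{[a,b]}$ is irreducible.
\end{lem}

\begin{proof}
A subrepresentation containing $x_{a,a+1}$ contains every $x_{aj}$ with $j\le b$, by the second formula. By the fourth formula and induction on the first index, it is then all of $V_{[a,b]}$.

Thus $E_a$ vanishes on any proper subrepresentation $N$. The determinant of $\sigma_a$ on $N$ is therefore a power of $-q$. The generators are conjugate, so the same holds for $T_{[a,b]}$. But the determinant of $T_{[a,b]}$ on $N$ is a constant multiple of $t^{2\dim N}$. Hence $N=0$.
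\end{proof}

\section{Constructing elements of the kernel}\label{sec:kernel}

Fix an integer $r\ge6$, and suppose $n\ge r+4$. We use three intervals of strands, namely $[1,5]$, $[5,r]$ and $[r,r+4]$.

\begin{defn}
Let $\ell$ be the linear form on $V$ with $\ell(x_{ir})=q^{4-i}$ for $i<r$, and $\ell(x_{ij})=0$ for $j\ne r$. For $f\in B_{[5,r]}$, let
$$Z(f)=\ell(fx_{45})\in K[t^{\pm1}].$$
\end{defn}

\begin{thm}\label{thm:kernel}
Suppose $Z(f)$ is not the zero polynomial, and vanishes at $t_0\in K^*$. Then the kernel of $\rho_{q,t_0}$ contains a free group of rank two.
\end{thm}

\begin{proof}
The Burau representation of $B_5$ over the ring of Laurent polynomials is not faithful \cite{Big99}. Its kernel consists of pure braids and meets the center trivially. Modulo the center it is an infinite normal subgroup, so it contains a pseudo-Anosov braid \cite{Iva}. Let $g\in B_{[1,5]}$ be such a braid, and let $g'$ be its copy in $B_{[r,r+4]}$. Put
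$$h=f^{-1}g'f.$$
We show that $g$ and $h$ generate a free group whose image at $t_0$ is metabelian.

Two pure braids either commute or generate a free group of rank two \cite{LM}. Suppose $g$ and $h$ commute. The canonical reduction system of each is a single curve, bounding a disk with five punctures. Canonical reduction curves of commuting mapping classes are disjoint \cite{BLM}. The first puncture lies only in the disk of $g$, and the $(r+4)$th lies only in the disk of $h$. So the disks are not nested, and hence are disjoint. It follows that $\sigma_4$ commutes with $f^{-1}\sigma_rf$.

Take $t$ generic. Then $f^{-1}\sigma_rf$ preserves the eigenline of $\sigma_4$ spanned by $x_{45}$. Thus $y=fx_{45}$ is an eigenvector of $\sigma_r$. Now $y$ lies in $V_{[4,r]}$, and for $i<r$ the coefficient of $x_{i,r+1}$ in $\sigma_ry$ is $q$ times the coefficient of $x_{ir}$ in $y$. These coefficients must all be zero. This gives $Z(f)=0$, contrary to assumption. Therefore $g$ and $h$ generate a free group $F$ of rank two.

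Now set $t=t_0$, and let
$$U=V_{[1,5]},\qquad N=V_{[1,r]}\cap\ker\ell.$$

We claim that $g'$ fixes $N$ pointwise. It certainly fixes $V_{[1,r-1]}$. The space $N$ is spanned by $V_{[1,r-1]}$ and the vectors $q^ix_{ir}-q^{i'}x_{i'r}$ with $i,i'<r$. For fixed distinct $i,i'<r$, consider the vectors
$$q^ix_{ij}-q^{i'}x_{i'j},\qquad r\le j\le r+4.$$
When a generator of $B_{[r,r+4]}$ is applied to one of these, the terms involving $t$ cancel. So they span a Burau representation, on which $g'$ acts trivially. This proves the claim.

Next we claim that $fU\subset N$. Clearly $fU\subset V_{[1,r]}$. The braid $f$ fixes $V_{[1,4]}$, on which $\ell$ vanishes. For $i\le4$, let $\phi_i\colon V_{[4,r]}\to V$ be the identity on $V_{[5,r]}$ and send $x_{4j}$ to $q^{i-4}x_{ij}$. By the formulas, $\phi_i$ commutes with $B_{[5,r]}$, and $\ell\phi_i=\ell$. Hence
$$q^{i-4}\ell(fx_{i5})=\ell(\phi_ifx_{45})=Z(f)(t_0)=0,$$
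which proves the second claim.

Together, the claims show that $h$ fixes $U$ pointwise. By Lemma \ref{lem:quotient}, $g$ preserves $U$ and acts trivially on $V/U$. So $F$ acts through a cyclic group on each of $U$ and $V/U$, and $[F,F]$ acts trivially on both. Automorphisms of $V$ with this property commute with each other. Thus the second derived subgroup of $F$ lies in the kernel, and this is a nonabelian free group.
\end{proof}

\section{Two commuting twists}\label{sec:twists}

In this section $t$ is generic, $r=10$ and $n\ge14$. Let $k$ be $2$ or $4$, and put
$$a=\sigma_5,\qquad b=T_{[7,6+k]}.$$
These are commuting elements of $B_{[5,10]}$. By Lemma \ref{lem:quotient}, each is annihilated by a cubic with distinct roots, so they are simultaneously diagonalizable on $V$.

\begin{lem}\label{lem:six}
The joint eigenvalues of $(a,b)$ on $V$ are
$$(1,1),\quad(-q,1),\quad(1,q^k),\quad(-q,q^k),\quad(tq^2,1),\quad(1,t^2q^{2k}).$$
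All six occur in $V_{[5,10]}$.
\end{lem}

\begin{proof}
The last two are the eigenvalues on $V_{[5,6]}$ and $V_{[7,6+k]}$. On the quotient by the sum of these subspaces, only the first four can occur, by Lemma \ref{lem:quotient}. In that quotient, the $x_{ij}$ with $5\le i\le6<j\le6+k$ span the tensor product of two Burau representations, and all four occur there.
\end{proof}

We regard these pairs as characters $\chi$ of the group generated by $a$ and $b$.

\begin{lem}\label{lem:sum}
There are $f_1,f_2\in B_{[5,10]}$ and six nonzero rational functions $c_\chi\in K(t)$ such that
$$Z(f_1a^ib^jf_2)=\sum_\chi c_\chi\,\chi(a^ib^j)$$
for all integers $i$ and $j$.
\end{lem}

\begin{proof}
Let $\pi_\chi$ be the projection onto the joint eigenspace of $\chi$. For any $f_1$ and $f_2$, the formula holds with
$$c_\chi=\ell(f_1\pi_\chi f_2x_{45}).$$

First fix $\chi$. By \eqref{eq:E} and Lemma \ref{lem:irred}, the span of the vectors $f_2x_{45}$ contains $V_{[5,10]}$. So it contains a nonzero $y\in V_{[5,10]}$ with $\pi_\chi y=y$. The vectors $f_1y$ span $V_{[5,10]}$, on which $\ell$ is nonzero. Thus $c_\chi$ is not identically zero as a function of $(f_1,f_2)$.

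Let $G$ be the Zariski closure of the image of $B_{[5,10]}$, over an algebraic closure of $K(t)$. Each generator is diagonalizable, and its eigenvalues $1$, $-q$, $tq^2$ generate a torsion-free group. The closure of the cyclic group it generates is therefore a torus. These tori generate $G$, so $G$ is connected and $G\times G$ is irreducible. The product of the six nonzero regular functions $c_\chi$ on $G\times G$ is then nonzero, and so is nonzero at some pair of braids.
\end{proof}

\section{Unfaithful specializations}\label{sec:zeros}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $K=\C$, and apply Lemma \ref{lem:sum} for both values of $k$. Let $t_0\in\C^*$, and put
$$\theta=\log|t_0|/\log|q|.$$
We may assume that $\theta\ne0,-2$ and that every $c_\chi$ is finite and nonzero at $t_0$, since such points are dense. By Theorem \ref{thm:kernel}, it suffices to find zeros of nonzero polynomials $Z(f)$ arbitrarily close to $t_0$.

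At $t_0$ we have $|\chi(a^ib^j)|=|q|^{ix+kjy}$. In the order of Lemma \ref{lem:six}, the six points $(x,y)$ are
$$(0,0),\quad(1,0),\quad(0,1),\quad(1,1),\quad(w,0),\quad(0,w'),$$
where $w=2+\theta$ and $w'=2+2\theta/k$. Let $\psi$ be the last character. We choose $k$ and another character $\varphi$ so that the other four points lie strictly on one side of the line through the points of $\varphi$ and $\psi$.
\begin{itemize}
\item If $\theta>0$, take $k=4$ and $\varphi=(tq^2,1)$. Then $w,w'>2$, and the other points satisfy $x/w+y/w'<1$.
\item If $-2<\theta<0$, take $k=4$ and $\varphi=(-q,q^4)$. Then $0<w<2$ and $1<w'<2$, and the other points satisfy $(w'-1)x+y<w'$.
\item If $\theta<-2$, take $k=2$ and $\varphi=(-q,1)$. Then $w=w'<0$, and the other points satisfy $x+y/w<1$.
\end{itemize}
Hence there is a ray from the origin in the real $(i,j)$--plane along which $|\varphi|=|\psi|$ at $t_0$, while the other four characters are exponentially smaller. Let $(i_s,j_s)$ be an integer point within bounded distance of the point at distance $s$ along this ray, and put $u_s=a^{i_s}b^{j_s}$.

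Let $\lambda=\varphi/\psi$. Then
$$\lambda(a^ib^j)=
\begin{cases}
(tq^2)^i(t^2q^8)^{-j}&\text{if }\theta>0,\\
(-q)^i(t^2q^4)^{-j}&\text{if }\theta<0.
\end{cases}$$
Let $e_s$ be the exponent of $t$ in $\lambda(u_s)$. If $\theta>0$, the ray satisfies $i(2+\theta)=j(8+2\theta)$, and on it the exponent is $i-2j=4j/(2+\theta)$. If $\theta<0$, the ray satisfies $i=j(4+2\theta)$, and the exponent is $-2j$. In both cases $j\ne0$ on the ray, so $|e_s|/s$ tends to a positive limit.

The values $\lambda(u_s)(t_0)$ are bounded away from zero and infinity. Pass to a subsequence on which they converge to some $\Lambda\ne0$. Now substitute
$$t=t_0\exp(z/e_s).$$
This multiplies $\lambda(u_s)$ by $\exp(z)$. For $z$ in a compact set, it multiplies each $\chi(u_s)$ by a factor bounded away from zero and infinity. Therefore
\begin{equation}\label{eq:limit}
\frac{Z(f_1u_sf_2)}{\psi(u_s)}\longrightarrow c_\varphi(t_0)\Lambda\exp(z)+c_\psi(t_0),
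\end{equation}
uniformly for $z$ in compact sets.

The limit is not constant, so $Z(f_1u_sf_2)$ is a nonzero polynomial for large $s$. The limit has a zero, so by Hurwitz's theorem the left side has a zero $z_s$ which stays bounded. The numbers $t_0\exp(z_s/e_s)$ tend to $t_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Repeat the argument with $K=\R$ and a real $t_0\notin[0,1]$. Either $\theta<0$ and $\lambda(a)=-q$, or else $-1<t_0<0$ and $\lambda(a)(t_0)=t_0q^2$. In both cases $\lambda(a)$ is negative at $t_0$. Replacing $i_s$ by $i_s+1$ therefore changes the sign of $\Lambda$. So we can arrange that $c_\varphi(t_0)\Lambda$ and $c_\psi(t_0)$ have opposite signs. The limit in \eqref{eq:limit} then changes sign on the real line, and $z_s$ can be taken to be real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Take $K=\Q_p$ and $r=6$. One twist is enough here. We have $Z(1)=0$ and $Z(\sigma_5)=q$, and \eqref{eq:E} gives
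\begin{equation}\label{eq:square}
Z(\sigma_5^2)=q(1-q)(1-qt).
\end{equation}
These three values determine the coefficients in
$$Z(\sigma_5^j)=A+B(-q)^j+C(tq^2)^j.$$
They are
$$A=\frac{q(1-qt)}{(1+q)(1-q^2t)},\qquad
B=-\frac{q(1+t)}{(1+q)(1+qt)},\qquad C=-A-B.$$
Thus, for $t$ near $0$, the equation $Z(\sigma_5^j)=0$ reads
\begin{equation}\label{eq:padic}
R(t)-\frac CB(tq^2)^j=(-q)^j,\qquad\text{where}\quad
R(t)=\frac{1-q^2t^2}{(1-q^2t)(1+t)}.
\end{equation}

We have $R(0)=1$ and $R'(0)=q^2-1\ne0$. Since $-q$ has infinite order, the closure $H$ of the group it generates is open in $\Z_p^\times$. Choose a closed ball $\Omega\subset p\Z_p$ about $0$ so small that the power series of $R$ and $C/B$ converge on $\Omega$, the derivative $R'$ has no zero there, and $R(\Omega)\subset H$.

Let $t_0$ be a nonzero point of $\Omega$. There is a sequence of integers $j\to+\infty$ with $(-q)^j\to R(t_0)$. Along this sequence the left side of \eqref{eq:padic} converges to $R$ in the norm of convergent power series on $\Omega$. Since $R'(t_0)\ne0$, Hensel's lemma gives solutions of \eqref{eq:padic} tending to $t_0$. For $j>0$ the polynomial $Z(\sigma_5^j)$ is nonzero, since its value at $t=0$ is $q(1-(-q)^j)/(1+q)$. Theorem \ref{thm:kernel} now applies.
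\end{proof}

\begin{cor}\label{cor:discrete}
Let $n\ge14$. Suppose that $0<q<1$, or that $q\in\C$ is transcendental and $|q|\ne1$. Then the image of $\rho_{q,t}$ is indiscrete for all $t$ in an open dense subset of $\C^*$. If $0<q<1$, it is also indiscrete for all $t$ in an open dense subset of $\R\setminus[0,1]$.
\end{cor}

\begin{proof}
Let $d=\binom n2$. We use two theorems of Zassenhaus. First, the identity of $\mathrm{GL}_d(\C)$ has a neighborhood $\mathcal O$ such that every discrete group generated by elements of $\mathcal O$ is nilpotent \cite[Chapter VIII]{Rag}. Second, solvable subgroups of $\mathrm{GL}_d(\C)$ have derived length at most some $L$ depending only on $d$ \cite[Chapter 3]{Weh}.

Let $t_0$ be one of the values given by Theorem \ref{thm:main}, and let $u$ and $v$ generate a free subgroup of rank two in the kernel at $t_0$. Choose a nontrivial element $\omega$ of its $L$th derived subgroup. For our $q$, the representation is faithful when $t$ is generic \cite{Big01,Kra}. So $\rho_{q,t}(\omega)\ne1$ for all but finitely many $t$.

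For all $t\ne t_0$ sufficiently close to $t_0$, the matrices $\rho_{q,t}(u)$ and $\rho_{q,t}(v)$ therefore lie in $\mathcal O$ and generate a group that is not solvable. This group cannot be discrete. The union of these punctured neighborhoods is open and dense.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $0<q<1$, Theorem \ref{thm:main} shows that a real interval of faithful parameters $t$ can only lie in $[0,1]$. I expect that there is one, but I have no proof.

\begin{conj}\label{conj}
For every $n$ and every $0<q<1$, the representation $\rho_{q,t}$ is faithful for all sufficiently small $t>0$.
\end{conj}

Taking $q$ and $t$ to be real algebraic units and restricting scalars would then embed $B_n$ in some $\mathrm{GL}_N(\Z)$. By Theorem \ref{thm:main}, a proof must use the sign of $t$ as well as its size. The following two examples relate our results to familiar specializations.

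\subsection{The Iwahori--Hecke specialization}

By \eqref{eq:square}, the polynomial $Z(\sigma_5^2)$ vanishes at $t=q^{-1}$. This is the specialization from which \cite{Big04} obtains the $(n-2,2)$ representation of the Iwahori--Hecke algebra as a subquotient. The simplest case of Theorem \ref{thm:kernel} thus recovers, for $n\ge10$, the unfaithfulness of that representation; compare \cite{JK}. The curves $Z(f)=0$ can be viewed as a dense family of relatives of the Iwahori--Hecke curve.

\subsection{The symmetric square}

At $t=1$ the Krammer representation is the symmetric square of the reduced Burau representation \cite{Kra}. Its kernel contains a nonabelian free group for $n\ge5$. The proof of Corollary \ref{cor:discrete} then shows that, for $0<q<1$, the image is indiscrete for all $t\ne1$ close to $1$. So the image is not discrete throughout the square $0<q,t<1$.

\subsection{Open questions}

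\begin{itemize}
\item What is the least $n$ for which Theorem \ref{thm:main} holds?
\item Does part (c) hold for all $q$, and densely in the whole of $\Q_p^*$?
\item Does the set of complex parameters with discrete image have positive measure?
\end{itemize}

For the first question, eight of our fourteen strands serve only to carry elements of the Burau kernel. These cannot be replaced by four-strand braids, since the Burau representation of $B_4$ is faithful \cite{BBB}.

For the second, the argument of part (a) would require $-c_\psi/c_\varphi$ to lie in the closure of the group of values of $\lambda$. Over $\C$ this is no restriction, and over $\R$ it is a question of sign. Over $\Q_p$ it is a congruence condition.

The third is not settled by Corollary \ref{cor:discrete}, because the neighborhoods in its proof may shrink very quickly as the braids get longer.

\end{document}
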